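\documentclass{amsart}
\usepackage{amsthm, amssymb, enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A direct proof for the radial energy-critical focusing NLS]
{A direct proof of global well-posedness and scattering for the radial,
energy-critical, focusing non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s1}

The subject of this paper is the energy-critical equation
\begin{equation*}\tag{CP}
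\begin{cases}
i\partial_tu+\Delta u+|u|^{\frac4{N-2}}u=0, &(t,x)\in\RR\times\RR^N,\\
u(0)=u_0\in\dot H^1(\RR^N),
\end{cases}
\end{equation*}
whose conserved energy is
\[
E(u)=\frac12\int|\nabla u|^2-\frac1{2^*}\int|u|^{2^*},\qquad 2^*=\frac{2N}{N-2}.
\]
By the work of Cazenave and Weissler \cite{CW}, recalled in Section~\ref{s2},
(CP) is locally well posed, and both global existence and scattering follow from
a bound on the $L^{2(N+2)/(N-2)}_{t,x}$ norm of the solution.

With the opposite, defocusing, sign such a bound holds for all data. For radial
solutions this is due to Bourgain \cite{B} and Tao \cite{T} (see also Grillakis
\cite{Gr}), and in general to Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT}, Ryckman and Visan \cite{RV}, and Visan \cite{V}.

For (CP) itself a restriction on the data is needed. Some solutions blow up
(Glassey \cite{G}), and
\[
W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}
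\]
is a stationary solution, which does not scatter. Kenig and Merle \cite{KM}
showed that $W$ marks the threshold. We give a short proof of their theorem (see
Corollary~\ref{final}).

\begin{theorem}\label{main}
Let $N\in\{3,4,5\}$, and let $u_0\in\dot H^1(\RR^N)$ be radial, with
$E(u_0)<E(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$. Then the solution $u$ of
\textup{(CP)} is global, and there are $u_\pm\in\dot H^1$ for which
\[
\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^1}\to0\qquad\text{as }t\to\pm\infty .
\]
\end{theorem}

The proof also gives the two strengthened forms found in \cite{KM}: the
space-time norm is bounded in terms of $E(W)-E(u_0)$ alone, and the hypotheses on
the size of $u_0$ can be replaced by $\sup_t\|\nabla u(t)\|_2<\|\nabla W\|_2$.
The bound we obtain is explicit.

The argument of \cite{KM} combines Keraani's profile decomposition \cite{K},
non-linear profiles and long-time perturbation theory to construct a minimal
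counterexample with compact orbit, which is then excluded by a rigidity theorem.
The extensions to non-radial data, by Killip and Visan \cite{KV} for $N\ge5$,
Dodson \cite{D} for $N=4$, and Su and Zhao \cite{SZ} for $N=3$, also begin with a
minimal counterexample. None of these tools appears here. We use no compactness,
induction on energy or frequency decomposition, and we do not need to treat
finite and infinite lifespans separately. Besides the local theory, we rely only
on the sharp Sobolev, Hardy, dispersive and Strichartz inequalities, and on the
local mass and virial identities.

The closest antecedents are \cite{B} and, above all, \cite{T}. From these papers
we take the subdivision of time according to the space-time norm, the use of
local mass to carry concentration from one time to another, and the fact that a
function of bounded energy concentrates at boundedly many scales. The comparison
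with the free evolution of the data, and the smoothing of the Duhamel term
(Lemma~\ref{duhamel}), are ideas of \cite{T}. Roy \cite{R} has adapted the method
of \cite{B,T}, by means of a virial identity, to a focusing, logarithmically
supercritical equation with more regular data. The plan of locating one good time
by a virial estimate and restarting the solution there is that of Dodson and
Murphy \cite{DM} for the cubic equation in $H^1(\RR^3)$, which builds on Tao's
scattering criterion \cite{T0}. The variational estimates and the truncated
virial argument go back to \cite{KM}, and averaging over radii is a familiar
device, used for instance in \cite{CKSTT}.

What we add is a way of assembling these ideas, Proposition~\ref{key}. Roughly,
it says the following. Suppose that $u$ is large on a time interval $[s_1,s_2]$,
while the free evolution of the data is small on $[s_0,s_2]$. Then at
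\emph{every} time in $[s_0,s_1]$ the solution concentrates at some scale between
$\sqrt{s_1-s_0}$ and a fixed multiple of $\sqrt{s_2-s_0}$. This is proved in
Section~\ref{s4}, after some elementary estimates in Section~\ref{s3}. In
Section~\ref{s5} we apply it at the time $s_1$ and at the time $s_0$, and count
scales. These two applications replace the summation of the Morawetz inequality
over bubbles and the combinatorial selection of intervals in \cite{B,T}.

\section{Background on the Cauchy problem}\label{s2}

From now on $N\in\{3,4,5\}$. The constants $c,C,C_0$ and those implicit in
$\lesssim$ and $O(\cdot)$ are positive and depend only on $N$. We write
\[
p=\frac4{N-2}>1,\qquad q=2^*+p=\frac{2(N+2)}{N-2},\qquad f(u)=|u|^pu,
\]
and $\|u\|_{S(I)}=\|u\|_{L^q(I\times\RR^N)}$, $B_R=\{|x|<R\}$. We fix a smooth
function $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and put
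$\chi_R(x)=\chi(x/R)$. A \emph{free solution} is a function $z(t)=e^{it\Delta}g$
with $g\in\dot H^1$. The quantity $\|\nabla z(t)\|_2$ is then constant.

\begin{lemma}[Linear estimates, see \cite{C,KT}]
For $2\le r\le\infty$ and $t\ne0$,
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_r\lesssim|t|^{-N(\frac12-\frac1r)}\|g\|_{r'} .
\end{equation}
Let $q_1=\frac{2(N+1)}{N-2}$ and $r_1=\frac{2N(N+1)}{(N-1)(N-2)}$. If
$i\partial_tz+\Delta z=h$ on $I\times\RR^N$ and $t_0\in I$, then, with all
space-time norms over $I\times\RR^N$,
\begin{equation}\label{str}
\|z\|_{S(I)}+\|z\|_{L^{q_1}_tL^{r_1}_x}+\|\nabla z\|_{L^{\frac{2(N+2)}N}_{t,x}}
\lesssim\|\nabla z(t_0)\|_2+\|\nabla h\|_{L^{\frac{2(N+2)}{N+4}}_{t,x}} .
\end{equation}
\end{lemma}

Here \eqref{str} is the non-endpoint Strichartz estimate for $\nabla z$, followed
by Sobolev embedding. Both $(m,r)=(q,q)$ and $(m,r)=(q_1,r_1)$ satisfy
$\frac2m+\frac Nr=\frac{N-2}2$ with $m>2$ and $r<\infty$.

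\begin{theorem}[Local theory, \cite{CW}; see also \cite{C} and
{\cite[Section 3]{KVn}}]\label{local}
For each $u_0\in\dot H^1$ there is a unique maximal solution
$u\in C(I_{\max};\dot H^1)$ of
\[
u(t)=e^{it\Delta}u_0+i\int_0^te^{i(t-s)\Delta}f(u(s))\,ds
\]
for which the left side of \eqref{str}, with $z=u$, is finite on compact
subintervals of $I_{\max}$. Its energy is constant, and it is radial if $u_0$ is.
If $\|u\|_{S(I_{\max})}<\infty$, then $I_{\max}=\RR$ and $u$ scatters in
$\dot H^1$ as $t\to\pm\infty$.
\end{theorem}

By a \emph{solution} on an interval we mean a restriction of such a $u$, up to
translation in time.

\begin{lemma}\label{small}
There is $\eta=\eta(N)>0$ with the following property. If $u$ is a solution on
$I=[t_0,t_1]$, $\|\nabla u(t_0)\|_2\le\|\nabla W\|_2$ and
$\|e^{i(t-t_0)\Delta}u(t_0)\|_{S(I)}\le2\eta$, then $\|u\|_{S(I)}\le4\eta$.
\end{lemma}

\begin{proof}
Let $X(t)$ and $Y(t)$ be the norms of $\nabla u$ in $L^{2(N+2)/N}$ and of $u$ in
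$L^q$, over $[t_0,t]\times\RR^N$. By \eqref{str} and H\"older's inequality,
\[
X\le C+CY^pX,\qquad Y\le2\eta+CY^pX .
\]
If $\eta$ is small and $Y(t)\le4\eta$, then $X(t)\le2C$, and so $Y(t)\le3\eta$
because $p>1$. Since $Y$ is continuous and $Y(t_0)=0$, the lemma follows.
\end{proof}

This value of $\eta$ is kept for the rest of the paper.

\begin{lemma}[Local mass and virial identities, see \cite{G}, \cite{C},
{\cite[Section 2]{T}}]
Let $\varphi\in C_0^\infty(\RR^N)$ be real, and let $u$ be a solution. Then
\begin{equation}\label{massid}
\frac d{dt}\int\varphi|u|^2=2\im\int\bar u\,\nabla u\cdot\nabla\varphi,
\end{equation}
\begin{equation}\label{virid}
\frac{d^2}{dt^2}\int\varphi|u|^2
=4\re\sum_{j,k}\int\partial_j\partial_k\varphi\,\partial_ju\,\partial_k\bar u
-\int\Delta^2\varphi\,|u|^2-\frac4N\int\Delta\varphi\,|u|^{2^*}.
\end{equation}
The identity \eqref{massid} also holds for free solutions.
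\end{lemma}

\section{Variational and radial estimates}\label{s3}

We shall use Hardy's inequality $\|g/|x|\|_2\lesssim\|\nabla g\|_2$ and the sharp
Sobolev inequality of Aubin \cite{A} and Talenti \cite{Ta},
\begin{equation}\label{sob}
\frac{\|g\|_{2^*}}{\|W\|_{2^*}}\le\frac{\|\nabla g\|_2}{\|\nabla W\|_2},
\qquad g\in\dot H^1 .
\end{equation}
Since $-\Delta W=f(W)$, we have $\|W\|_{2^*}^{2^*}=\|\nabla W\|_2^2$.

\begin{lemma}[Energy trapping]\label{trap}
Suppose that $\|\nabla u_0\|_2<\|\nabla W\|_2$ and $E(u_0)\le(1-\delta_0)E(W)$,
where $0<\delta_0<1$. Then, with $\delta=c\sqrt{\delta_0}\in(0,1)$, we have for
all $t\in I_{\max}$
\begin{equation}\label{gap}
\|\nabla u(t)\|_2\le(1-\delta)\|\nabla W\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $y(t)=\|\nabla u(t)\|_2/\|\nabla W\|_2$ and $h(y)=y^2/2-y^{2^*}/2^*$. Then
$E(W)=h(1)\|\nabla W\|_2^2$, and \eqref{sob} gives
$E(u(t))\ge h(y(t))\|\nabla W\|_2^2$. Hence $h(1)-h(y(t))\ge\delta_0h(1)>0$. So
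the continuous function $y$ never equals $1$, and it stays below $1$. As
$h'(1)=0$, we have $h(1)-h(y)\lesssim(1-y)^2$ on $[0,1]$, and \eqref{gap}
follows.
\end{proof}

\begin{lemma}\label{coer}
If $\|\nabla g\|_2\le(1-\delta)\|\nabla W\|_2$, then for every $R>0$
\[
\|\nabla(\chi_Rg)\|_2^2-\|\chi_Rg\|_{2^*}^{2^*}
\ge c\,\delta\int_{B_R}\frac{|g|^2}{|x|^2}.
\]
\end{lemma}

\begin{proof}
Applying \eqref{sob} to $g$ and to $\chi_Rg$, we get
\[
\|\chi_Rg\|_{2^*}^{2^*}\le\|g\|_{2^*}^p\|\chi_Rg\|_{2^*}^2
\le(1-\delta)^p\|\nabla(\chi_Rg)\|_2^2 .
\]
Now use $(1-\delta)^p\le1-\delta$ and Hardy's inequality for $\chi_Rg$.
\end{proof}

\begin{defn}
The \emph{concentration} of $g\in\dot H^1$ at the scale $R>0$ is
\[
\mu(g,R)=R^{-1}\|g\|_{L^2(B_R)} .
\]
\end{defn}

Note that
\begin{equation}\label{muhardy}
\mu(g,R)^2\le\int_{B_R}\frac{|g|^2}{|x|^2}\lesssim\|\nabla g\|_2^2 .
\end{equation}

\begin{lemma}\label{few}
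Let $\|\nabla g\|_2\le\|\nabla W\|_2$. If $R_1,\dots,R_n$ satisfy
$R_{i+1}\ge2R_i$ and $\mu(g,R_i)>\eps$, then $n\lesssim\eps^{-2}$.
\end{lemma}

\begin{proof}
We have
$n\eps^2\le\int|g|^2\sum_{i:\,R_i>|x|}R_i^{-2}\,dx
\le\frac43\int|g|^2/|x|^2\lesssim1$.
\end{proof}

Radial symmetry is used only through the next lemma, whose first part is a form
of Strauss' inequality \cite{S}.

\begin{lemma}\label{radial}
Let $g$ be radial, with $\|\nabla g\|_2\le2\|\nabla W\|_2$.
\begin{enumerate}[i)]
\item For $x\ne0$,
\begin{equation}\label{strauss}
|x|^{N-2}|g(x)|^2\lesssim\mu(g,2|x|)\lesssim1 .
\end{equation}
\item Let $z(t)=e^{it\Delta}g$, and let
$\Omega\subset\RR\times(\RR^N\setminus\{0\})$ be a measurable set on which
$\mu(z(t),2|x|)\le\gamma$. Then $\|z\|_{L^q(\Omega)}\lesssim\gamma^\theta$, where
$\theta=\frac1{N(N+2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) View $g$ as a function of $r=|x|$. Then
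\[
|g(r)|^2\le\frac1r\int_r^{2r}|g|^2\,ds+2\int_r^{2r}|g||g'|\,ds .
\]
After multiplication by $r^{N-2}$ the right side is
$\lesssim\mu(g,2r)^2+\mu(g,2r)\|\nabla g\|_2$, by Cauchy--Schwarz. We conclude
with \eqref{muhardy}.

ii) By i), $|z|^p\lesssim\gamma^{p/2}|x|^{-2}$ on $\Omega$. Since $2^*=p+2$,
Hardy's inequality gives
$\int|z1_\Omega|^{2^*}dx\lesssim\gamma^{p/2}$ at each time, that is,
$\|z1_\Omega\|_{L^\infty_tL^{2^*}_x}\lesssim\gamma^{1/N}$. By H\"older's
inequality and \eqref{str},
\[
\|z\|_{L^q(\Omega)}\le\|z1_\Omega\|_{L^\infty_tL^{2^*}_x}^{\frac1{N+2}}
\|z\|_{L^{q_1}_tL^{r_1}_x}^{\frac{N+1}{N+2}}\lesssim\gamma^\theta .\qedhere
\]
\end{proof}

\section{Existence of a concentration scale}\label{s4}

In this section $0<\delta<1$, and $u$ is a radial solution on $[0,T]$ which
satisfies \eqref{gap} there. We write $v(t)=e^{it\Delta}u(0)$.

\begin{proposition}\label{key}
Let $\eps=e^{-C_0/\delta}$, where $C_0=C_0(N)$ is large enough. Suppose that
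$0\le s_0<s_1<s_2\le T$ and
\[
\|v\|_{S([s_0,s_2])}\le\eta,\qquad\|u\|_{S([s_1,s_2])}>4\eta .
\]
Then for every $b\in[s_0,s_1]$ there is a radius $R$ with
\[
\sqrt{s_1-s_0}\le R\le\eps^{-1}\sqrt{s_2-s_0}
\qquad\text{and}\qquad\mu(u(b),R)>\eps .
\]
\end{proposition}

The proof rests on three lemmas. The first transports smallness in time, the
second produces a time at which all small scales are nearly empty, and the third
says that the Duhamel term cannot refocus under the free flow.

\begin{lemma}[Local mass]\label{mass}
Let $z$ be either $u$ or a free solution with
$\|\nabla z\|_2\le\|\nabla W\|_2$. For all times $s,t$ in its domain, all $R>0$
and all $0<\gamma\le\frac12$,
\[
\mu(z(t),R)\le\gamma^{-1}\mu(z(s),R/\gamma)+C\gamma\,\frac{|t-s|}{R^2}.
\]
\end{lemma}

\begin{lemma}[Virial estimate]\label{virial}
Let $I\subset[0,T]$ be a compact interval of length $\tau>0$, and let $K\ge1$ be
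an integer. There is $t_0\in I$ such that
\[
\mu(u(t_0),R)^2\lesssim\frac1{\delta K}\qquad\text{for all }R\le2^{-K}\sqrt\tau .
\]
\end{lemma}

\begin{lemma}[The Duhamel term]\label{duhamel}
Let $t_0\in[0,T]$ and $D(t)=e^{i(t-t_0)\Delta}u(t_0)-v(t)$. For all $t>t_0$ and
$R>0$,
\[
\mu(D(t),R)\lesssim\Big(\frac R{\sqrt{t-t_0}}\Big)^{1/2}.
\]
\end{lemma}

We first deduce the proposition, and then prove the lemmas.

\begin{proof}[Proof of Proposition \ref{key}]
Put $\tau=s_1-s_0$ and $\ell=\sqrt{s_2-s_0}$. Suppose that for some
$b\in[s_0,s_1]$
\begin{equation}\label{contra}
\mu(u(b),R)\le\eps\qquad\text{whenever }\sqrt\tau\le R\le\ell/\eps .
\end{equation}
Let $\kappa=\kappa(N)\in(0,\frac12]$ be a small number, to be fixed in Step 2.
The implicit constants in Step 2 do not depend on it.

\smallskip
\underline{Step 1}: \emph{there is $t_0\in[s_0,s_1]$ such that}
\begin{equation}\label{good}
\mu(u(t_0),R)\le\kappa^4\qquad\text{for all }0<R\le2\kappa^{-4}\ell .
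\end{equation}
Apply Lemma~\ref{virial} on $[s_0,s_1]$, with $K=\lceil C\kappa^{-8}/\delta\rceil$
and $C$ large. This gives a time $t_0$ at which the inequality in \eqref{good}
holds for $R\le\rho\sqrt\tau$, where $\rho=2^{-K}$. Since $\kappa$ depends only
on $N$, we can choose $C_0$ so that $\sqrt\eps\le c\kappa^4\rho^2$, with
$c\le\frac12$ small. If now $\rho\sqrt\tau\le R\le2\kappa^{-4}\ell$, then
$R/\sqrt\eps$ lies in $[\sqrt\tau,\ell/\eps]$. Lemma~\ref{mass} with
$\gamma=\sqrt\eps$ and \eqref{contra} therefore give
\[
\mu(u(t_0),R)\le\sqrt\eps+C\sqrt\eps\,\rho^{-2}\le\kappa^4 .
\]

\smallskip
\underline{Step 2}: \emph{the free solution $z(t)=e^{i(t-t_0)\Delta}u(t_0)$
satisfies $\|z\|_{S([t_0,s_2])}\le2\eta$.}
Divide $(t_0,s_2]\times(\RR^N\setminus\{0\})$ into the three regions
\[
\Omega_1=\{|x|\le\kappa\sqrt{t-t_0}\},\quad
\Omega_2=\{\kappa\sqrt{t-t_0}<|x|\le\ell/\kappa\},\quad
\Omega_3=\{|x|>\ell/\kappa\}.
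\]
On $\Omega_1$ we write $z=v+D$. Here $D$ is a radial free solution with
$\|\nabla D\|_2\le2\|\nabla W\|_2$, and
$\mu(D(t),2|x|)\lesssim\kappa^{1/2}$ on $\Omega_1$ by Lemma~\ref{duhamel}. So
Lemma~\ref{radial}~ii) gives
\[
\|z\|_{L^q(\Omega_1)}\le\eta+C\kappa^{\theta/2}.
\]
On $\Omega_2$, Lemma~\ref{mass} with $\gamma=\kappa^3$ and \eqref{good} give
\[
\mu(z(t),2|x|)\le\kappa^{-3}\mu(u(t_0),2\kappa^{-3}|x|)
+C\kappa^3\,\frac{t-t_0}{|x|^2}\lesssim\kappa ,
\]
so that $\|z\|_{L^q(\Omega_2)}\lesssim\kappa^\theta$, again by
Lemma~\ref{radial}~ii). On $\Omega_3$ we have
$|z|^p\lesssim|x|^{-2}\le\kappa^2\ell^{-2}$ by \eqref{strauss}. As $q=2^*+p$ and
$s_2-t_0\le\ell^2$,
\[
\iint_{\Omega_3}|z|^q\lesssim\kappa^2\ell^{-2}\int_{t_0}^{s_2}\|z(t)\|_{2^*}^{2^*}\,dt
\lesssim\kappa^2 .
\]
Altogether,
$\|z\|_{S([t_0,s_2])}\le\eta+C(\kappa^{\theta/2}+\kappa^\theta+\kappa^{2/q})$. We
fix $\kappa=\kappa(N)$ so that this is at most $2\eta$.

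\smallskip
Lemma~\ref{small} now gives $\|u\|_{S([t_0,s_2])}\le4\eta$. Since $t_0\le s_1$,
this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mass}]
By \eqref{massid} with $\varphi=\chi_L^2$ and Cauchy--Schwarz,
\[
\Big|\frac d{dt}\|\chi_Lz\|_2^2\Big|\lesssim L^{-1}\|\chi_Lz\|_2\|\nabla z\|_2 .
\]
Thus $\|\chi_Lz(t)\|_2$ is Lipschitz in $t$ with constant $C/L$, and
\[
\|z(t)\|_{L^2(B_L)}\le\|z(s)\|_{L^2(B_{2L})}+C|t-s|/L .
\]
Take $L=R/(2\gamma)\ge R$ and divide by $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{virial}]
Let $\varphi_R=|x|^2\chi_R$, and put
\[
Z_R(t)=2\im\int\bar u\,\nabla u\cdot\nabla\varphi_R,\qquad
e_R(t)=\int_{R<|x|<2R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}+|u|^{2^*}\Big).
\]
Since $|\nabla\varphi_R|\lesssim R^2/|x|$, Hardy's inequality gives
$|Z_R|\lesssim R^2$. We have $\varphi_R=|x|^2$ on $B_R$, while
$|D^2\varphi_R|+|x|^2|\Delta^2\varphi_R|\lesssim1$ everywhere. Hence
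\eqref{massid} and \eqref{virid} give
\[
Z_R'=8\int_{B_R}\big(|\nabla u|^2-|u|^{2^*}\big)+O(e_R)
=8\big(\|\nabla(\chi_Ru)\|_2^2-\|\chi_Ru\|_{2^*}^{2^*}\big)+O(e_R).
\]
Integrating over $I$ and using Lemma~\ref{coer}, we obtain
\[
\delta\int_I\int_{B_R}\frac{|u|^2}{|x|^2}\,dx\,dt\lesssim R^2+\int_Ie_R\,dt .
\]
We add these inequalities for $R=R_k=2^{-k}\sqrt\tau$, $k=1,\dots,K$. The annuli
$\{R_k<|x|<2R_k\}$ are disjoint, so $\sum_ke_{R_k}(t)\lesssim1$. Also
$\sum_kR_k^2\le\tau$, and each $B_{R_k}$ contains $B_{R_K}$. Therefore
\[
\delta K\int_I\int_{B_{R_K}}\frac{|u|^2}{|x|^2}\,dx\,dt\lesssim\tau .
\]
At some $t_0\in I$ the inner integral is $\lesssim(\delta K)^{-1}$, and the first
inequality in \eqref{muhardy} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{duhamel}]
Put $\sigma=t-t_0$. By \eqref{muhardy} we may assume that $R\le\sqrt\sigma/2$.
Fix $y\in\RR^N$ with $|y|=\sqrt\sigma$, and let $d_yg=g(\cdot+y)-g$. At each time
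in $[0,T]$ we have $\|d_yu\|_2\le|y|\|\nabla u\|_2\lesssim|y|$ and
$\|d_yu\|_{2^*}\lesssim1$. By H\"older's inequality,
$\|d_yu\|_{2N/(N-1)}\lesssim|y|^{1/2}$. Since
\[
|d_yf(u)|\lesssim\big(|u(\cdot+y)|^p+|u|^p\big)|d_yu|
\]
and $|u|^p$ is bounded in $L^{N/2}$, it follows that
\[
\|d_yf(u)\|_{\frac{2N}{N+3}}\lesssim|y|^{1/2}=\sigma^{1/4}.
\]
By Duhamel's formula, $D(t)=i\int_0^{t_0}e^{i(t-s)\Delta}f(u(s))\,ds$, and $d_y$
commutes with the free flow. We apply \eqref{disp} with $r=\frac{2N}{N-3}$ (so
$r=\infty$ if $N=3$) and $r'=\frac{2N}{N+3}$, to get
\[
\|d_yD(t)\|_r\lesssim\sigma^{1/4}\int_0^{t_0}(t-s)^{-3/2}\,ds\lesssim\sigma^{-1/4}.
\]
As $\frac12-\frac1r=\frac3{2N}$, this implies
$\|d_yD(t)\|_{L^2(B_R)}\lesssim R^{3/2}\sigma^{-1/4}$. On the other hand, if
$x\in B_R$ then $|x+y|\ge\sqrt\sigma/2$, and so
$|D(t,x+y)|\lesssim\sigma^{-(N-2)/4}$ by \eqref{strauss}. Writing
$D=D(\cdot+y)-d_yD$, we conclude that
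\[
\mu(D(t),R)\lesssim\Big(\frac R{\sqrt\sigma}\Big)^{\frac{N-2}2}
+\Big(\frac R{\sqrt\sigma}\Big)^{\frac12}
\lesssim\Big(\frac R{\sqrt\sigma}\Big)^{\frac12}.\qedhere
\]
\end{proof}

\section{Space-time bound}\label{s5}

\begin{theorem}\label{bound}
Let $0<\delta<1$, and let $u$ be a radial solution on an interval $I$, with
$\|\nabla u(t)\|_2\le(1-\delta)\|\nabla W\|_2$ for all $t\in I$. Then
\[
\|u\|_{S(I)}\le\exp(\exp(C/\delta)).
\]
\end{theorem}

\begin{proof}
By monotone convergence and translation in time, we may assume that $I=[0,T]$.
Let $v$ and $\eps$ be as in Section~\ref{s4}. By Lemma~\ref{few} there is a
positive integer $P\lesssim\eps^{-2}$ such that
\begin{equation}\label{count}
\begin{gathered}
\text{at no time $b\in I$ are there $P+1$ radii $R$, each at least twice}\\
\text{the preceding one, with $\mu(u(b),R)>\eps$.}
\end{gathered}
\end{equation}
By \eqref{str}, $\|v\|_{S(\RR)}\lesssim1$. So $I$ is the union of $O(1)$
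intervals $[\alpha,\beta]$ with $\|v\|_{S([\alpha,\beta])}\le\eta$, and it is
enough to bound $u$ on one of them. Choose $\alpha=t_0<t_1<\dots<t_J\le\beta$ so
that
\[
\|u\|_{S([t_j,t_{j+1}])}=5\eta\quad(0\le j<J),\qquad
\|u\|_{S([t_J,\beta])}<5\eta .
\]
We have to bound $J$. Put $\tau_j=t_j-\alpha$ and $\Lambda=8\eps^{-2}$.

\smallskip
\underline{Step 1}: \emph{$\tau_{j+1}\ge(1+\Lambda^{-P})\tau_j$ for $1\le j<J$.}
If this fails for some $j$, then $d=t_{j+1}-t_j$ satisfies $\Lambda^Pd<\tau_j$.
For each $i=0,\dots,P$ we can then apply Proposition~\ref{key} with
\[
s_0=t_j-\Lambda^id>\alpha,\qquad s_1=b=t_j,\qquad s_2=t_{j+1}.
\]
We obtain radii $R_i$ with $\mu(u(t_j),R_i)>\eps$ and
\[
\sqrt{\Lambda^id}\le R_i\le\eps^{-1}\sqrt{2\Lambda^id}=\tfrac12\sqrt{\Lambda^{i+1}d}.
\]
Thus $R_{i+1}\ge2R_i$, which contradicts \eqref{count} at the time $t_j$.

\smallskip
\underline{Step 2}: \emph{$J\le Pk+1$, where
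$k=1+\lceil4\eps^{-2}\Lambda^P\rceil$.}
For each $1\le j<J$ apply Proposition~\ref{key} with
\[
s_0=b=\alpha,\qquad s_1=t_j,\qquad s_2=t_{j+1}.
\]
We obtain radii $R'_j$ with $\mu(u(\alpha),R'_j)>\eps$ and
$\sqrt{\tau_j}\le R'_j\le\eps^{-1}\sqrt{\tau_{j+1}}$. If $j+k<J$, Step 1 gives
\[
\tau_{j+k}\ge(1+\Lambda^{-P})^{k-1}\tau_{j+1}\ge4\eps^{-2}\tau_{j+1},
\]
and hence $R'_{j+k}\ge2R'_j$. If $J>Pk+1$, the radii
$R'_1,R'_{1+k},\dots,R'_{1+Pk}$ contradict \eqref{count} at the time $\alpha$.

\smallskip
Consequently $\|u\|_{S([\alpha,\beta])}^q\le(Pk+2)(5\eta)^q$. Since
$\log(Pk+2)\lesssim P\log\Lambda\lesssim\eps^{-3}=e^{3C_0/\delta}$, the theorem
follows.
\end{proof}

\begin{corollary}\label{final}
Let $u_0\in\dot H^1$ be radial, and let $u$ be the maximal solution of
\textup{(CP)}.
\begin{enumerate}[i)]
\item If $\sup_{t\in I_{\max}}\|\nabla u(t)\|_2<\|\nabla W\|_2$, then $u$ is
global and scatters in $\dot H^1$ in both time directions.
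\item If $\|\nabla u_0\|_2<\|\nabla W\|_2$ and $E(u_0)\le(1-\delta_0)E(W)$ with
$0<\delta_0<1$, then the same conclusion holds, and
$\|u\|_{S(\RR)}\le\exp(\exp(C\delta_0^{-1/2}))$.
\end{enumerate}
In particular, Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
In case i), Theorem~\ref{bound} gives $\|u\|_{S(I_{\max})}<\infty$, and
Theorem~\ref{local} applies. In case ii), Lemma~\ref{trap} shows that the
hypothesis of Theorem~\ref{bound} holds on $I_{\max}$ with
$\delta=c\sqrt{\delta_0}$, and we conclude in the same way. Every $u_0$ as in
Theorem~\ref{main} satisfies the hypotheses of ii) for some $\delta_0$.
\end{proof}

\begin{remark}
The bound in ii) is effective but far from sharp. Duyckaerts and Merle
\cite{DuM} have shown, using compactness and the dynamics near $W$, that the best
bound grows only logarithmically as $\delta_0\to0$.
\end{remark}

\begin{remark}
The sign of the non-linearity and the size of the gap in \eqref{gap} matter only
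in Lemmas~\ref{trap}, \ref{coer} and \ref{virial}. The other steps use just a
bound on $\|\nabla u(t)\|_2$.
\end{remark}

\end{document}
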